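\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\CI}{\mathrel{\perp\mkern-10mu\perp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
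\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\title{\bfseries A Hammersley--Clifford Theorem for\\ Continuously Indexed Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a random field, not necessarily Gaussian, indexed by a compact metric space $U$, and let $\Omega$ be a closed graph on $U$. We prove that the pairwise Markov property, the global Markov property and the factorization of the law of $X$ over neighbourhoods of the cliques of $\Omega$ are equivalent. The only hypothesis is a positivity condition, which is the classical one when $U$ is finite. No reference measure has to be supplied, and no integrability or smoothness is needed. Consequently, every positive field has a smallest Markov graph, and Nelson's theorem on multiplicative functionals has a converse in every dimension. The proof shows that, at any resolution, a positive field is a local recoding of a finite random vector with a strictly positive density. We verify positivity for Mat\'ern fields of every order, elliptic Gaussian fields with rough coefficients, a broad class of Markov processes, and all laws equivalent to these. A topological counterexample shows that the unconditional form of positivity does not suffice. We also give an exact inverse zero characterization for non-Gaussian processes and a plug-in method for recovering the graph at infinite resolution.
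\end{abstract}

\textbf{AMS Subject Classification:} 62H22, 60G60 (Primary), 60G15, 60G30, 62M40 (Secondary)

\tableofcontents

\section{Introduction}

We study undirected graphical models whose vertices form a continuum and whose variables need not be Gaussian. With finitely many vertices, the subject rests on the Hammersley--Clifford theorem. It says that three properties of a strictly positive density are equivalent: non-adjacent variables are conditionally independent given all the others (the \emph{pairwise} Markov property), separation in the graph implies conditional independence (the \emph{global} Markov property), and the density is a product of factors attached to cliques. The first is used to find the graph, the second to interpret it, and the third to build models. Our purpose is to prove this theorem for random fields indexed by an arbitrary compact metric space.

Waghmare and Panaretos (2025) developed graphical models for Gaussian processes on uncountable sets, and left open how such a theorem could even be formulated. They noted three difficulties. There is no Lebesgue measure against which to write a density. The pairwise property, read literally, says nothing about a continuous process. And a process may fail to be Markov for the intersection of its Markov graphs. A fourth difficulty lies in the proof. The classical argument overwrites some coordinates while leaving the others alone, which cannot be done to a continuous path. Grouping the variables into finitely many pixels does not help, because neighbouring pixels share their boundary values, so their joint law is typically singular with respect to every product measure.

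We call a field \emph{positive} if any two regions at a positive distance can be made conditionally independent, given any third region, by an equivalent change of measure. On a finite index set this means that the law is equivalent to a product measure. Our main result, Theorem \ref{thm:hc}, states that a positive field generates its own reference laws, of arbitrarily short range, which play the part of product measures. It states further that the pairwise property (read on neighbourhoods), the global property, and the factorization
\[
\frac{dP}{dQ}=\psi_1(X_{G_1})\cdots\psi_m(X_{G_m})
\]
are equivalent. Here $G_1,\dots,G_m$ are \emph{any} open sets such that every clique lies in one of them, and $Q$ is any reference law of short enough range.

The main tool is a structure theorem (Theorem \ref{thm:coord}). At every resolution, a positive field can be encoded by finitely many variables with a strictly positive joint density, in such a way that both the encoding and the decoding are local. These variables can be overwritten one at a time, which pixels cannot.

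The remaining results delimit the hypothesis and put the theorem to use. We establish positivity for the standard Gaussian models of spatial statistics and for many non-Gaussian processes. We construct Markov fields on the sphere that satisfy positivity without conditioning, and for which factorization nevertheless fails. Finally, we identify the graph with the support of a precision form and give a plug-in method for recovering it. We make no claims of statistical optimality.

\subsection{Background and Related Work}

The finite theorem is due to Hammersley and Clifford (1971); see Grimmett (1973), Besag (1974) and Lauritzen (1996). Moussouris (1974) showed that it fails without positivity. Lattice versions go back to Averintsev (1972) and others, and Montague and Rajaratnam (2018) compare the Markov properties for countably many variables. Ripley and Kelly (1977) proved a version for point processes. In all these settings the sites can be varied independently of each other.

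For fields without this product structure, Nelson (1973) called a positive random variable \emph{multiplicative} if it factorizes over every finite open cover, and showed that multiplicative densities preserve the Markov property. The closest converse that we know of is one-dimensional. Baradat and L\'eonard (2020), extending L\'eonard, R{\oe}lly and Zambrini (2014), show that a Markov process of finite entropy relative to another has a density given by an additive functional. Their result needs no positivity, and its proof telescopes along the time axis. We know of no earlier converse for fields in higher dimensions, or for general graphs, without a product reference measure.

For Gaussian fields, the link between the Markov property and locality of the reproducing kernel inner product is due to Pitt (1971) and K\"unsch (1979); see Rozanov (1982). Waghmare and Panaretos (2025) treat general graphs through a correlation operator matrix that is assumed invertible, and Naepels and Panaretos (2026) use the same assumption to test the Markov property. We return to this assumption in Remark \ref{rem:pixels}.

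We borrow several ideas. Our reference laws are built like the approximations of Vecchia (1988), on a transitive ordering as in Andersson and Perlman (1993), and are turned into coordinates by the transform of Rosenblatt (1952). Brand\~ao and Kastoryano (2019) use a related construction in stages to prepare lattice Gibbs states approximately. Positivity without conditioning is a commutative analogue of the split property (Doplicher and Longo, 1984), and our use of iterated commutators is in the spirit of Beals (1977). The counterexample uses a Wess--Zumino term (Witten, 1984). Related obstructions appear in the calculus of variations (Takens, 1979) and for constrained lattice models (Chandgotia and Meyerovitch, 2016).

\subsection{Outline of the article}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:hc} states the main theorem and its consequences for the graph of a field. Section \ref{sec:resolve} presents the two results on which the proof rests. Section \ref{sec:scope} verifies positivity, gives the inverse zero characterization and describes the counterexample. Section \ref{sec:recovery} treats graph recovery. The proofs are in the Appendix.

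\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Graphs and Cliques}

Throughout, $U$ is a compact metric space and $U\times U$ carries the maximum metric. A \emph{graph} is a symmetric set $\Omega\subset U\times U$ that contains the diagonal. Its \emph{envelope} $\Omega^\delta$ is the set of pairs at distance at most $\delta$ from $\Omega$. A \emph{clique} is a set $K\subset U$ with $K\times K\subset\Omega$.

A \emph{clique cover} of $\Omega$ is a finite family of open sets such that every clique is contained in one of them. If $\Omega$ is closed, its closed cliques form a compact set in the Hausdorff metric. So for every $\delta>0$ the open $\delta$-neighbourhoods of finitely many cliques form a clique cover. If $\Omega$ is the diagonal, a clique cover is simply a finite open cover of $U$.

\subsection{Random Fields}

A \emph{random field} $X$ on $U$ consists of a probability space with law $P$ and countably generated $\sigma$-field $\cF$, together with a $\sigma$-field $\cF(G)\subset\cF$ for each open $G\subset U$. We require that $\cF(\varnothing)$ is trivial and that
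\[
\cF(U)=\cF,\qquad \cF(G\cup G')=\cF(G)\vee\cF(G').
\]
All of this is understood modulo null sets. The main example is a process $\{X_u\}_{u\in U}$ with values in a Polish space, continuous in probability, with $\cF(G)=\sigma(X_u:u\in G)$. Generalized fields are covered as well.

Each $\cF(G)$ is generated by a single real random variable, which we denote by $X_G$. ``Function of'' means almost surely equal to a Borel function of. We write $P\sim Q$ for laws with the same null sets. We often use \emph{weak union}: if $\cG\CI\cG'\mid\cW$, then this remains true when sub-$\sigma$-fields of $\cG$ and of $\cG'$ are added to $\cW$. The next fact is standard; see, for example, Baradat and L\'eonard (2020).

\begin{lemma}\label{lem:two}
Let $\cG\vee\cG'=\cF$ and $\cW\subset\cG\cap\cG'$, and suppose that $\cG\CI\cG'\mid\cW$ under $Q$. The same holds under $P\sim Q$ if and only if $dP/dQ=gg'$, with $g>0$ measurable for $\cG$ and $g'>0$ measurable for $\cG'$. In that case $dP/dQ=r_{\cG}r_{\cG'}/r_{\cW}$, where $r_{\mathcal A}=\bbE_Q[dP/dQ\mid\mathcal A]$.
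\end{lemma}

\subsection{Gaussian Fields}

A centred Gaussian field on a compact $U\subset\bbR^d$ is described by a separable Hilbert space $\cH$ of functions on $U$, or on a larger set, and by centred jointly Gaussian variables $Z(f)$ with $\bbE[Z(f)Z(g)]=\langle f,g\rangle$. Writing $\cH_0(G)$ for the closed subspace of functions that vanish on $G$, we have
\[
\cF(G)=\sigma\big(Z(f):f\perp\cH_0(G)\big).
\]
For a process with covariance $K$, the space $\cH$ is its reproducing kernel Hilbert space and $X_u=Z(K(u,\cdot))$. For the free field, $\cH$ is a Sobolev space and its elements are defined almost everywhere.

Let $D_fF(x)=F(x+f)-F(x)$. We use three standard facts about a Gaussian law $Q$ on a space of paths (Bogachev, 1998, Chapter 2).
\begin{itemize}
\item[(G1)] For $f\in\cH$, the law of $X-f$ has density $\exp(-Z(f)-\frac12\|f\|^2)$, and $D_gZ(f)=\langle f,g\rangle$ for $g\in\cH$.
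\item[(G2)] The events that are almost surely invariant under each shift from a closed subspace of $\cH$ are those generated by the $Z(f)$ with $f$ orthogonal to that subspace.
\item[(G3)] A sequence of independent standard Gaussian pairs with correlations $c_n\in[0,1)$ has a law equivalent to the one with all $c_n=0$ if and only if $\sum c_n^2<\infty$.
\end{itemize}

\section{Graphical Representation of Random Fields}\label{sec:hc}

\subsection{The Markov Properties}

We say that disjoint closed sets $A,B\subset U$ \emph{do not interact} if
\begin{equation}\label{eq:ni}
X_{U\setminus A}\CI X_{U\setminus B}\mid X_{U\setminus(A\cup B)}.
\end{equation}
For a process, this says that the variables in $A$ and those in $B$ are conditionally independent given all the others. The property passes to closed subsets of $A$ and $B$ (Lemma \ref{lem:mono}).

\begin{definition}
Let $\Omega$ be a closed graph. The field is \emph{pairwise Markov} for $\Omega$ if, for every $(u,v)\notin\Omega$, the points $u$ and $v$ have disjoint closed neighbourhoods that do not interact. It is \emph{globally Markov} for $\Omega$ if closed sets $A,B$ do not interact whenever $(A\times B)\cap\Omega=\varnothing$.
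\end{definition}

The neighbourhoods in the pairwise property may be arbitrarily small, and no uniformity is required. For finite $U$ both definitions are the usual ones. When $\Omega$ is the diagonal, the global property is the familiar Markov property of a continuum field: $X_G\CI X_{G'}\mid X_{G\cap G'}$ whenever the open sets $G,G'$ cover $U$. We then simply call the field \emph{Markov}.

\subsection{Positivity and Reference Laws}

\begin{definition}\label{def:pos}
The field is \emph{positive} if, for all open sets $A,B,C$ with $\bar A\cap\bar B=\varnothing$, there is a law equivalent to $P$ under which $X_A\CI X_B\mid X_C$.
\end{definition}

The condition depends only on the null sets of $P$, and it mentions no graph. It asks nothing of regions that touch, so it is compatible with continuity and smoothness of the paths.

\begin{definition}
A \emph{reference law of range $\epsilon$} is a law $Q\sim P$ under which open sets at distance greater than $\epsilon$ carry independent variables, and closed sets at distance greater than $\epsilon$ do not interact.
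\end{definition}

If $U$ is finite and $\epsilon$ is small, the reference laws are the product measures equivalent to $P$.

\subsection{The Hammersley--Clifford Theorem}

A random variable \emph{factorizes over} $G_1,\dots,G_m$ if it equals $\prod_k\psi_k(X_{G_k})$ almost surely, for some Borel functions $\psi_k$ with values in $(0,\infty)$.

\begin{theorem}[Hammersley--Clifford in the Continuum]\label{thm:hc}
Let $X$ be a positive random field on a compact metric space. Then $X$ has reference laws of every range $\epsilon>0$, and for every closed graph $\Omega$ the following are equivalent:
\begin{itemize}
\item[(A)] $X$ is pairwise Markov for $\Omega$.
\item[(B)] $X$ is globally Markov for $\Omega$.
\item[(C)] For every clique cover of $\Omega$ there is an $\epsilon>0$ such that $dP/dQ$ factorizes over this cover for every reference law $Q$ of range $\epsilon$.
\end{itemize}
Moreover, if $Q\sim P$ is any law that is pairwise Markov for $\Omega$, then these statements hold if and only if $dP/dQ$ factorizes over every clique cover of $\Omega$.
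\end{theorem}

When $U$ is finite, the maximal cliques form a clique cover. By Theorem \ref{thm:hc}, positivity then implies equivalence to a product measure, and the converse is clear. So we recover the classical theorem, with arbitrary state spaces. Taking $\Omega$ to be the diagonal gives the converse of Nelson's theorem on compact index sets.

\begin{corollary}\label{cor:nelson}
Let $Q$ be the law of a positive Markov field, for instance the free field on a bounded Lipschitz domain of any dimension. A law $P\sim Q$ is Markov if and only if $dP/dQ$ factorizes over every finite open cover of $U$.
\end{corollary}

\subsection{The Graph of a Random Field}

Let $\Omega_X$ be the set of pairs $(u,v)$ that have no disjoint, non-interacting closed neighbourhoods. This is a closed graph, and $X$ is pairwise Markov for $\Omega$ exactly when $\Omega\supset\Omega_X$. Recall that $W$ \emph{separates} two sets in a graph if every finite path from one to the other meets $W$.

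\begin{corollary}\label{cor:graph}
If $X$ is positive, then $\Omega_X$ is the smallest closed graph for which $X$ is globally Markov. If moreover $X=\{X_u\}_{u\in U}$ is a process and $\Omega$ is any graph whose interior contains $\Omega_X$, then
\begin{equation}\label{eq:sep}
\{X_u\}_{u\in A}\CI\{X_v\}_{v\in B}\mid\{X_w\}_{w\in W}
\end{equation}
for arbitrary sets $A,B,W$ such that $W$ separates $A$ from $B$ in $\Omega$.
\end{corollary}

Any closed graph satisfying \eqref{eq:sep} contains $\Omega_X$. Hence $\Omega_X$ is the intersection of all such graphs, which is how Waghmare and Panaretos (2025) define the graph of a Gaussian process. They suggest regarding its envelopes as describing the conditional independence structure, and the corollary justifies this for every positive process. As they show for Brownian motion, \eqref{eq:sep} can fail for $\Omega_X$ itself. That failure disappears when the separating sets are required to be open, as in \eqref{eq:ni}.

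\section{Resolving a Random Field}\label{sec:resolve}

We now reduce the continuum to finitely many variables without losing information. We first explain why the obvious choice of variables does not work.

\begin{remark}\label{rem:pixels}
Let $X$ be a Gaussian process on a connected set, with continuous covariance and positive variance. For any finite partition into at least two cells, some point $u$ lies in the closures of two cells. Then $X_u$ belongs to the closed linear spans of both, so they have canonical correlation one. In particular, the correlation operator matrix of the partition is not invertible.
\end{remark}

\subsection{Local Coordinates}

The remedy is to use overlapping cells, and to record in each cell only what is new relative to certain smaller cells nearby.

\begin{theorem}[Local Coordinates]\label{thm:coord}
Let $X$ be positive and $\epsilon>0$. There are a reference law $Q$ of range $\epsilon$ and finitely many nonempty open sets $N_j$ of diameter at most $\epsilon$ with the following property. After adjoining independent uniform variables $\eta_j$, independent of $X$, there are random variables $\xi_j$ such that:
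\begin{itemize}
\item[(a)] under $Q$, the $\xi_j$ are independent and uniform on $[0,1]$;
\item[(b)] $\xi_j$ is a function of $X_{N_j}$ and $\eta_j$;
\item[(c)] for every open $G$, the variable $X_G$ is a function of those $\xi_j$ with $N_j\cap G\neq\varnothing$.
\end{itemize}
\end{theorem}

Under $P$, the vector $\xi$ therefore has a strictly positive Lebesgue density. On an interval, $Q$ draws short stretches of path around the points of a grid independently, and then fills each gap given the two adjacent stretches. In general the cells are indexed by the simplices of the nerve of a cover, and each is drawn given the cells of its faces. Since a face of a face is again a face, dependence does not spread from stage to stage. This is why the dimension of $U$ plays no role.

\subsection{Localization}

Local coordinates yield a local-to-global principle for arbitrary random variables. We apply it to log-densities.

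\begin{theorem}[Localization]\label{thm:local}
Let $X$ be positive, $\Omega$ a closed graph and $L$ a real $\cF$-measurable random variable. Suppose that for every $(u,v)\notin\Omega$ there are closed neighbourhoods $A$ of $u$ and $B$ of $v$ such that
\begin{equation}\label{eq:split}
L=L'(X_{U\setminus A})+L''(X_{U\setminus B})
\end{equation}
for some real functions $L',L''$. Then for every clique cover $G_1,\dots,G_m$ there are real functions $L_k$ with $L=\sum_kL_k(X_{G_k})$.
\end{theorem}

\section{The Scope of Positivity}\label{sec:scope}

\subsection{Positive Fields}

Definition \ref{def:pos} involves conditioning on an arbitrary, possibly very irregular, open set. For Gaussian fields it follows from a condition in which no such set appears.

\begin{theorem}[Gaussian Positivity]\label{thm:gauss}
Consider a Gaussian field on a compact $U\subset\bbR^d$. Suppose that for every real $\chi\in C_c^\infty(\bbR^d)$, multiplication by $\chi$ is a bounded operator $\bT$ on $\cH$. Define
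\[
\bE_0=\bI,\qquad \bE_{k+1}=\bE_k\bT-\bT^*\bE_k .
\]
If, for every such $\chi$, the operator $\bE_1$ belongs to a Schatten class of finite exponent and some $\bE_k$ with $k\ge1$ is Hilbert--Schmidt, then the field is positive.
\end{theorem}

Informally, $\bE_k$ is the $k$-fold commutator of the precision operator with $\chi$, and each commutator gains one derivative. Below, $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$.

\begin{corollary}\label{cor:examples}
The following fields are positive, and so is every field whose law is equivalent to one of them.
\begin{itemize}
\item[(a)] The restriction to any compact set of a stationary Gaussian field on $\bbR^d$ with spectral density $1/w$, where $w\asymp\langle\omega\rangle^{2s}$ for some $s>d/2$ and $|\partial^\alpha w|\le C_\alpha\langle\omega\rangle^{2s-|\alpha|}$ for all $\alpha$.
\item[(b)] A Gaussian field on the closure of a bounded Lipschitz domain $O$, where $\cH$ is a closed subspace of $H^m(O)$, $m\geq1$, that is stable under multiplication by smooth functions, and carries an equivalent inner product $\sum_{|\alpha|,|\beta|\le m}\int a_{\alpha\beta}\,\partial^\alpha f\,\partial^\beta g$ with bounded measurable coefficients.
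\item[(c)] A Markov process on $[0,1]$, continuous in probability, such that for all $s<t$ the law of $(X_s,X_t)$ is equivalent to the product of its marginals.
\end{itemize}
\end{corollary}

Part (a) contains all Mat\'ern fields. Part (b) contains Brownian motion, the Brownian bridge and the free field. Part (c) contains diffusions and L\'evy processes with strictly positive transition densities. Equivalent changes of measure add, for example, all processes obtained from Brownian motion by a bounded path-dependent drift.

\subsection{An Exact Inverse Zero Characterization}

Let $Q$ be a centred Gaussian law on $C(U)$, with $U\subset\bbR^d$ compact, whose space $\cH$ is stable under multiplication by smooth functions. Let $P\sim Q$ and $L=\log(dP/dQ)$. Define the random \emph{precision form}
\[
\Theta(f,g)=\langle f,g\rangle-D_fD_gL(X),\qquad f,g\in\cH,
\]
and write $\cH_A=\cH_0(U\setminus A)$. In finite dimensions $\Theta$ is the mixed second difference of the negative log-density, and for a Gaussian vector it is the precision matrix.

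\begin{theorem}[Inverse Zero Characterization]\label{thm:zero}
Disjoint closed sets $A,B$ do not interact under $P$ if and only if $\Theta(f,g)=0$ almost surely for all $f\in\cH_A$ and $g\in\cH_B$. Thus $\Omega_X$ is the union of the diagonal and the support of $\Theta$. Moreover, $X$ is globally Markov for $\Omega_X$.
\end{theorem}

This result does not assume positivity. It therefore also covers interactions that are too singular to be described by a density with respect to a reference law.

\begin{example}
Let $X_t=\int_{(t-1/2)\vee0}^tW_s\,ds$ on $[0,1]$, where $W$ is Brownian motion. Here $\cH=\{f\in H^2:f(0)=f'(0)=0\}$ and
\[
\|f\|^2=\int_0^{1/2}f''(t)^2\,dt+\int_{1/2}^1\big(f''(t)+f''(t-\tfrac12)\big)^2\,dt .
\]
Hence $\Omega_X=\{(u,v):|u-v|\in\{0,\frac12\}\}$, which confirms the graph found numerically by Waghmare and Panaretos (2025).
\end{example}

\subsection{A Topological Obstruction}

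One might hope that full support would be enough for factorization, or at least Definition \ref{def:pos} with $C=\varnothing$. This is not so, even for differentiable fields of angles on a surface. Let $\bbT^3=\bbR^3/\bbZ^3$.

\begin{theorem}\label{thm:wz}
There are equivalent laws $P$ and $Q$ on $C^1(\bbS^2,\bbT^3)$ such that:
\begin{itemize}
\item[(a)] both have full support and strictly positive finite-dimensional densities, and both satisfy the condition of Definition \ref{def:pos} with $C=\varnothing$;
\item[(b)] both are globally Markov for the diagonal;
\item[(c)] there is a cover of $\bbS^2$ by four open sets over which $dP/dQ$ does not factorize.
\end{itemize}
\end{theorem}

The interaction is the volume enclosed by the lift of the field to $\bbR^3$. Its response to a local perturbation can be computed locally, but it is not a sum of local terms.

\section{Graph Recovery}\label{sec:recovery}

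Suppose that the model consists of mutually equivalent laws, and that we have an estimate $\hat P$ of $P$ with a bound $\rho$ on its total variation error. For $z=(u,v)$ and $r>0$, let $\mathcal M(z,r)$ be the set of laws equivalent to $P$ under which the closed balls of radius $r$ about $u$ and $v$ are disjoint and do not interact. Let $\gamma_R(z,r)$ be the total variation distance from a law $R$ to $\mathcal M(z,r)$, taken to be infinite if this set is empty. Put
\[
\hat d(z)=\inf\{r>0:\gamma_{\hat P}(z,r)>\rho\},
\]
and let $\hat\Omega$ minimize $\sup_z|\dist(z,\Omega)-\hat d(z)|$ over closed graphs $\Omega$. A minimizer exists by compactness in the Hausdorff metric. The error is governed by
\[
h(t)=\inf\{r>0:\gamma_P(z,r)>t\text{ for all }z\in\Omega_X\},
\]
the finest resolution at which every edge carries a signal greater than $t$.

\begin{theorem}[Recovery at Infinite Resolution]\label{thm:recovery}
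Let $X$ be positive, or as in Theorem \ref{thm:zero}. Then $h(t)\to0$ as $t\to0$. If $\hat P$ is within $\rho$ of $P$ in total variation, then the Hausdorff distance between $\hat\Omega$ and $\Omega_X$ is at most $2h(2\rho)$.
\end{theorem}

No resolution has to be chosen in advance. If the model is totally bounded in total variation, the minimum distance estimator of Yatracos (1985) from $n$ independent paths provides known $\rho_n\to0$ that bound its error eventually, almost surely. The graph is then recovered consistently. The procedure is a statement of principle, and we do not address its computation.

\section{Appendix}

\subsection{Elementary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $\phi$ and $\phi'$ be bounded, nonnegative, and measurable for $\cG$ and $\cG'$ respectively. If $dP/dQ=gg'$, Bayes' formula gives
$\bbE_P[\phi'\mid\cG]=\bbE_Q[\phi'g'\mid\cW]/\bbE_Q[g'\mid\cW]$.
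This is $\cW$-measurable, which is the required conditional independence. Conversely, if it holds under $P$, then
\[
\bbE_Q\Big[\phi\phi'\,\frac{r_{\cG}r_{\cG'}}{r_{\cW}}\Big]
=\bbE_Q\Big[\phi\, r_{\cG}\,\frac{\bbE_Q[\phi'r_{\cG'}\mid\cW]}{r_{\cW}}\Big]
=\bbE_P\big[\phi\,\bbE_P[\phi'\mid\cW]\big]=\bbE_P[\phi\phi'].
\]
Such products determine a measure on $\cF$.
\end{proof}

\begin{lemma}\label{lem:mono}
If $A$ and $B$ do not interact, then neither do closed sets $A'\subset A$ and $B'\subset B$.
\end{lemma}

\begin{proof}
Since $A\cap B=\varnothing$, the set $W'=U\setminus(A'\cup B')$ is the union of $U\setminus(A\cup B')$ and $U\setminus(A'\cup B)$. These lie in $U\setminus A$ and $U\setminus B$ respectively, so weak union gives $X_{U\setminus A}\CI X_{U\setminus B}\mid X_{W'}$. Finally, $U\setminus A'=(U\setminus A)\cup W'$, and likewise for $B'$.
\end{proof}

\begin{lemma}\label{lem:clique}
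A clique cover $G_1,\dots,G_m$ of a closed graph $\Omega$ is a clique cover of $\Omega^\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there is a clique $\{u_{n1},\dots,u_{nm}\}$ of $\Omega^{1/n}$ with $u_{nk}\notin G_k$ for all $k$. Along a subsequence, $u_{nk}\to u_k\notin G_k$ for all $k$. Then $\{u_1,\dots,u_m\}$ is a clique of $\Omega$ contained in no $G_k$.
\end{proof}

\subsection{Local Coordinates and Localization}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
\emph{Step 1: the cells.} Cover $U$ by open sets $U_1,\dots,U_p$ of diameter at most $\epsilon/2$, and take a continuous partition of unity $\chi_1,\dots,\chi_p$ with $\chi_i=0$ off $U_i$. Let $\cS$ be the family of nonempty $S\subset\{1,\dots,p\}$ with $\bigcap_{i\in S}U_i\ne\varnothing$. For $S\in\cS$ put
\[
V_S=\Big\{u:\ \min_{i\in S}\chi_i(u)-\max_{j\notin S}\chi_j(u)>\frac1{2p^2}\Big\},
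\qquad N_S=\bigcup_{i\in S}U_i,
\]
where an empty maximum is zero. Each $N_S$ has diameter at most $\epsilon$. The open sets $V_S$, which we call cells, have three properties.
\begin{itemize}
\item[(i)] \emph{They cover $U$.} Arrange the values $\chi_i(u)$ in decreasing order and append a zero. The $p$ consecutive gaps add up to at least $1/p$, so one is at least $1/p^2$. The indices before that gap form a set $S\in\cS$ with $u\in V_S$.
\item[(ii)] \emph{If $T\subset S$ or $S\subset T$, then $V_T\subset N_S$.} Indeed, $V_T\subset U_i$ for every $i\in T$.
\item[(iii)] \emph{If neither of $S,T$ contains the other, then $\bar V_S\cap\bar V_T=\varnothing$.} For $i\in S\setminus T$ and $j\in T\setminus S$, we have $\chi_i>\chi_j$ on $\bar V_S$ and $\chi_j>\chi_i$ on $\bar V_T$.
\end{itemize}

\emph{Step 2: the law $Q$.} List $\cS$ in order of nondecreasing cardinality and put $Y_S=X_{V_S}$. By (i), the vector $Y$ generates $\cF$. Let $Y_{<S}$ collect the $Y_T$ with $T$ listed before $S$, and let $Y_{\partial S}$ collect those with $T\subsetneq S$. Let $\kappa_S$ be a regular conditional distribution of $Y_S$ given $Y_{\partial S}$ under $P$.

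Apply positivity with $A=V_S$, with $C=\bigcup_{T\subsetneq S}V_T$, and with $B$ the union of the other cells listed before $S$. By (iii), $\bar A\cap\bar B=\varnothing$. We obtain a law $R\sim P$ under which $Y_S\CI Y_{<S}\mid Y_{\partial S}$. By Bayes' formula, equivalent laws have almost surely equivalent conditional distributions. Hence, almost surely,
\begin{equation}\label{eq:kernels}
P(Y_S\in\cdot\mid Y_{<S})\ \sim\ R(Y_S\in\cdot\mid Y_{<S})\ =\ R(Y_S\in\cdot\mid Y_{\partial S})\ \sim\ \kappa_S(\cdot\mid Y_{\partial S}).
\end{equation}
Let $\mu$ be the law of a vector generated in the listed order from the kernels $\kappa_S$. By \eqref{eq:kernels}, Fubini's theorem and induction along the list, $\mu$ is equivalent to the law of $Y$ under $P$. Let $q$ be the density of $\mu$ with respect to that law, and set $dQ=q(Y)\,dP$. Then $Q\sim P$, and under $Q$ the conditional law of $Y_S$ given $Y_{<S}$ is $\kappa_S(\cdot\mid Y_{\partial S})$.

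\emph{Step 3: the coordinates.} We use the distributional transform (R\"uschendorf, 2009). If a real variable $Y'$ has distribution function $F$ and $\eta$ is an independent uniform variable, then $\xi=(1-\eta)F(Y'-)+\eta F(Y')$ is uniform, and $Y'=F^{-1}(\xi)$ almost surely, where $F^{-1}$ is the quantile function.

Let $F_S$ be the random distribution function of $\kappa_S(\cdot\mid Y_{\partial S})$, and put
\[
\xi_S=(1-\eta_S)F_S(Y_S-)+\eta_SF_S(Y_S).
\]
Under $Q$, and conditionally on all earlier pairs $(Y_T,\eta_T)$, the variable $\xi_S$ is uniform. This proves (a). Property (b) follows from (ii).

Next, $Y_S=F_S^{-1}(\xi_S)$ is a function of $\xi_S$ and $Y_{\partial S}$. Since inclusion is transitive, induction shows that
\begin{equation}\label{eq:decode}
Y_S\text{ is a function of }(\xi_T)_{T\subset S}.
\end{equation}
Now $X_G$ is a function of the $Y_S$ with $V_S\cap G\neq\varnothing$. For such $S$ and any $T\subset S$, property (ii) gives $V_S\subset N_T$, so $N_T$ meets $G$. This proves (c).

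\emph{Step 4: the range of $Q$.} No $N_S$ meets both of two sets at distance greater than $\epsilon$. For open sets, the required independence therefore follows from (a) and (c).

For closed sets $A,B$ at distance greater than $\epsilon$, put
\[
\cI=\{S:N_S\cap A=\varnothing\},\qquad \cJ=\{S:N_S\cap B=\varnothing\}.
\]
These families are closed under passing to nonempty subsets, and their union is $\cS$. By Step 3, $Y_{\cI}$ is a function of $Y_{\cI\cap\cJ}$ and $\xi_{\cI\setminus\cJ}$, and $Y_{\cJ}$ is a function of $Y_{\cI\cap\cJ}$ and $\xi_{\cJ\setminus\cI}$. By \eqref{eq:decode}, $Y_{\cI\cap\cJ}$ is a function of $\xi_{\cI\cap\cJ}$. Hence $Y_{\cI}\CI Y_{\cJ}\mid Y_{\cI\cap\cJ}$ under $Q$.

Let $G=\bigcup_{S\in\cI}V_S$ and $G'=\bigcup_{S\in\cJ}V_S$. Since $\sigma(Y_{\cI\cap\cJ})\subset\cF(G\cap G')\subset\cF(G)$, weak union gives $X_G\CI X_{G'}\mid X_{G\cap G'}$. So the disjoint closed sets $U\setminus G\supset A$ and $U\setminus G'\supset B$ do not interact under $Q$, and Lemma \ref{lem:mono} finishes the proof.
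\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:clique}, choose $\delta>0$ such that $G_1,\dots,G_m$ is a clique cover of $\Omega^{2\delta}$. The closure of the complement of $\Omega^\delta$ is compact and disjoint from $\Omega$, so it is covered by the interiors of rectangles $A\times B$ satisfying \eqref{eq:split}. By Lebesgue's covering lemma there is an $\epsilon\in(0,\delta]$ such that, for every $(u,v)\notin\Omega^\delta$, the closed $\epsilon$-ball about $(u,v)$ lies in one of these rectangles.

Take local coordinates $\xi_1,\dots,\xi_n$ at resolution $\epsilon$, and work under $Q$. By (c), $L=\ell(\xi)$ for a real Borel function $\ell$ on $[0,1]^n$. Call $i$ and $j$ \emph{adjacent} if $N_i\times N_j$ meets $\Omega^\delta$.

If $i$ and $j$ are not adjacent, then $N_i\subset A$ and $N_j\subset B$ for some rectangle satisfying \eqref{eq:split}. By (c), $X_{U\setminus A}$ is a function of the coordinates other than $\xi_i$, and $X_{U\setminus B}$ is a function of those other than $\xi_j$. By (a), it follows that
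\begin{equation}\label{eq:ellsplit}
\ell=\ell'_{ij}+\ell''_{ij}\quad\text{Lebesgue almost everywhere},
\end{equation}
where $\ell'_{ij}$ does not depend on $x_i$ and $\ell''_{ij}$ does not depend on $x_j$.

For $x,y\in[0,1]^n$ and $J\subset\{1,\dots,n\}$, define
\[
\phi_J(x_J;y)=\sum_{I\subset J}(-1)^{|J\setminus I|}\,\ell(x_I,y_{I^c}).
\]
M\"obius inversion gives $\ell(x)=\sum_J\phi_J(x_J;y)$. If $x$ and $y$ are independent and uniform, then each point $(x_I,y_{I^c})$ is uniform. So for almost every $(x,y)$, all the identities \eqref{eq:ellsplit} hold at all these points. For such $(x,y)$ we have $\phi_J(x_J;y)=0$ whenever $J$ contains a non-adjacent pair $i,j$. Indeed, the terms from $\ell'_{ij}$ cancel in the pairs $I,I\cup\{i\}$, and those from $\ell''_{ij}$ cancel in the pairs $I,I\cup\{j\}$. By Fubini's theorem we may fix $y$ so that, almost surely,
\[
L=\sum_{J}\phi_J(\xi_J;y),
\]
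where the sum is over the sets $J$ of mutually adjacent indices.

For such a $J$, the set $\bigcup_{j\in J}N_j$ is a clique of $\Omega^{\delta+\epsilon}\subset\Omega^{2\delta}$, so it lies in some $G_k$. By (b), the term $\phi_J(\xi_J;y)$ is a function of $X_{G_k}$ and $\eta$. The variable $L$ does not depend on $\eta$. By Fubini's theorem again, we may fix a value of $\eta$ for which the identity holds almost surely. Grouping the terms by $k$ proves the theorem.
\end{proof}

\subsection{The Hammersley--Clifford Theorem}

\begin{proof}[Proof of Theorem \ref{thm:hc}]
Reference laws exist by Theorem \ref{thm:coord}. We first prove the following claim.
\begin{quote}
$(*)$ If $P$ and $Q\sim P$ are both pairwise Markov for a closed graph, then $dP/dQ$ factorizes over each of its clique covers.
\end{quote}
By Lemma \ref{lem:mono}, every non-adjacent pair has closed neighbourhoods $A,B$ that interact under neither law. By Lemma \ref{lem:two}, $L=\log(dP/dQ)$ satisfies \eqref{eq:split}. Theorem \ref{thm:local} now gives $(*)$.

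(A) $\Rightarrow$ (C). By Lemma \ref{lem:clique}, the given family is a clique cover of $\Omega^\epsilon$ for some $\epsilon>0$. The closed graph $\Omega^\epsilon$ contains every pair of points at distance at most $\epsilon$. So any reference law of range $\epsilon$ is pairwise Markov for it, as is $P$. Apply $(*)$.

(C) $\Rightarrow$ (B). Let $A,B$ be nonempty closed sets with $(A\times B)\cap\Omega=\varnothing$. No clique meets both, so $\{U\setminus A,U\setminus B\}$ is a clique cover. Take a reference law $Q$ whose range is smaller than both $\dist(A,B)$ and the $\epsilon$ given by (C). Then $A$ and $B$ do not interact under $Q$, and $dP/dQ$ factorizes over this cover. By Lemma \ref{lem:two}, they do not interact under $P$.

(B) $\Rightarrow$ (A) holds because $\Omega$ is closed.

In the last assertion, one direction is $(*)$. For the other, $Q$ is positive, hence globally Markov for $\Omega$ by what we have just proved. Lemma \ref{lem:two} then gives (B) as above.
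\end{proof}

Corollary \ref{cor:nelson} is the last assertion of Theorem \ref{thm:hc} for the diagonal. The free field is positive by Corollary \ref{cor:examples}(b).

\begin{proof}[Proof of Corollary \ref{cor:graph}]
The first statement is the equivalence of (A) and (B). For the second, let $A_1$ be the set of points joined to $A\setminus W$ by a path in $\Omega$ that avoids $W$, and let $B_1=U\setminus(A_1\cup W)$. Then $A\subset A_1\cup W$ and $B\subset B_1\cup W$. The set $A_1\times B_1$ misses $\Omega$, so $\bar A_1\times\bar B_1$ misses $\Omega_X$. Hence $\bar A_1$ and $\bar B_1$ do not interact. Since $U\setminus(\bar A_1\cup\bar B_1)\subset W$, we obtain \eqref{eq:sep} by adding the variables indexed by $W\cap\bar A_1$ and $W\cap\bar B_1$ to the conditioning.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Fix $A,B,C$ and choose $\chi$ equal to $1$ on $A$ and to $0$ on $B$. Let $\Pi_G$ be the orthogonal projection onto $\cH_0(G)$, and put
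\[
\bA=\Pi_C-\Pi_{A\cup C},\qquad \bB=\Pi_C-\Pi_{B\cup C}.
\]
These are orthogonal projections. The variables $Z(f)$ with $f$ in the range of $\bA$ generate $\cF(A\cup C)$ together with $\cF(C)$, and similarly for $\bB$. The two families are jointly independent of $\cF(C)$. We show that $\bA\bB$ is Hilbert--Schmidt with norm less than one.

Write $\delta(\mathbf M)=\bT\mathbf M-\mathbf M\bT$. Each $\cH_0(G)$ is invariant under $\bT$, so $\bT\Pi_G=\Pi_G\bT\Pi_G$ and $\Pi_G\bT^*(\bI-\Pi_G)=0$. Together with the definition of $\bE_k$, this gives
\[
\delta(\Pi_G)=-\Pi_G\bE_1(\bI-\Pi_G),\qquad \delta(\bE_k)=\bE_1\bE_k-\bE_{k+1}.
\]
By Leibniz's rule, $\delta^j(\Pi_G)$ is a finite linear combination of products of copies of $\Pi_G$ and operators $\bE_k$, $k\ge1$, whose indices add up to $j$.

By hypothesis and the recursion, there are integers $q$ and $k_0$ such that every $\bE_k$ with $k\geq1$ lies in the Schatten class of exponent $q$, and every $\bE_k$ with $k\ge k_0$ is Hilbert--Schmidt. Take $j=qk_0$. Each product then contains either a Hilbert--Schmidt factor or at least $q$ factors of Schatten exponent $q$. By H\"older's inequality for these classes, $\delta^j(\Pi_G)$ is Hilbert--Schmidt for every $G$. Hence so is $\delta^j(\bB)$.

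If $f\in\cH_0(C)$ and $i\ge1$, then $\chi^if-f\in\cH_0(A\cup C)$ and $\chi^if\in\cH_0(B\cup C)$. Therefore
\begin{equation}\label{eq:AB}
\bA\bT^i\Pi_C=\bA,\qquad \bB\bT^i\Pi_C=0\qquad(i\ge1).
\end{equation}
Since $\bB=\Pi_C\bB=\bB\Pi_C$, we get
\[
\bA\,\delta^j(\bB)\,\Pi_C=\sum_{i=0}^j(-1)^i\binom ji\bA\bT^{j-i}\bB\bT^i\Pi_C=\bA\bT^j\bB=\bA\bB .
\]
So $\bA\bB$ is Hilbert--Schmidt. If its norm were one, compactness would give a unit vector $f$ in the ranges of both $\bA$ and $\bB$. By \eqref{eq:AB}, $\langle\bT f,f\rangle$ would then equal both $1$ and $0$.

The singular value decomposition of $\bA\bB$ and (G3) now show that the joint law of the two families is equivalent to the product of their laws. Reweight $P$ by the density of this product with respect to the joint law. Under the new law the two families and $\cF(C)$ are mutually independent, so $X_A\CI X_B\mid X_C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
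(a) Here $\cH=H^s(\bbR^d)$, with inner product proportional to $\int w\hat f\,\overline{\hat g}$. We have $\langle\bE_{k+1}f,g\rangle=\langle\bE_k(\chi f),g\rangle-\langle\bE_kf,\chi g\rangle$. By induction, up to a constant,
\[
\langle\bE_kf,g\rangle=\int \hat\chi(\zeta_1)\cdots\hat\chi(\zeta_k)\,(D_{\zeta_1}\cdots D_{\zeta_k}w)(\omega)\,\hat f(\omega)\,\overline{\hat g(\omega+\zeta_1+\dots+\zeta_k)}\,d\zeta\,d\omega .
\]
The bounds on $w$ and the inequality $\langle\omega+\zeta\rangle^t\le C_t\langle\omega\rangle^t\langle\zeta\rangle^{|t|}$ bound the iterated difference by $C\langle\omega\rangle^{2s-k}\prod_i\langle\zeta_i\rangle^M$ for some $M$. The function $\hat\chi$ decays rapidly. So after the isometry $f\mapsto w^{1/2}\hat f$, the operator $\bE_k$ has an integral kernel bounded by
\[
C_N\langle\omega\rangle^{-k}\langle\omega-\omega'\rangle^{-N}\qquad\text{for every }N.
\]
Such bounds are preserved by taking adjoints, and the exponents $k$ add under composition. They are square integrable when $2k>d$. Hence $\bE_d$ and $(\bE_1^*\bE_1)^d$ are Hilbert--Schmidt, and Theorem \ref{thm:gauss} applies.

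(b) By Leibniz's rule, $\langle\bE_kf,g\rangle$ is a form of the same type as the inner product, with terms of total order $|\alpha|+|\beta|\le2m-k$. So $\bE_{2m+1}=0$. Also, $\bE_1$ is a finite sum of operators that factor through the embedding $H^m(O)\to H^{m-1}(O)$ or its adjoint. The $n$th singular value of this embedding is at most $Cn^{-1/d}$, so Theorem \ref{thm:gauss} applies.

(c) Since $\dist(A,B)>0$, there are finitely many disjoint intervals $[s_i,t_i]$, with $s_i<t_i$, that avoid $A\cup B$ and such that each component of their complement meets at most one of $A$ and $B$. After shrinking them, each is either contained in $C$ or disjoint from $C$.

For every interval disjoint from $C$, divide $P$ by the density of $(X_{s_i},X_{t_i})$ with respect to the product of its marginals. By the Markov property, this gives an equivalent law under which the stretches of path between these intervals are independent and keep their distributions. Now condition on $X_{s_i}$ for the intervals contained in $C$. The stretches break into conditionally independent pieces, each of which meets at most one of $A$ and $B$. The rest of $X_C$ can be added to the conditioning by weak union.
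\end{proof}

\subsection{The Inverse Zero Characterization}

Suppose that the paths form an abelian group, and that the law of $X-f$ has a strictly positive density $J_f$ with respect to $P$ for all $f$ in two groups of shifts $\Gamma_A$ and $\Gamma_B$.

\begin{lemma}\label{lem:shift}
Let $A,B$ be disjoint closed sets. Suppose that the almost surely invariant events of $\Gamma_A$, $\Gamma_B$ and $\Gamma_A+\Gamma_B$ are $\cF(U\setminus A)$, $\cF(U\setminus B)$ and $\cF(U\setminus(A\cup B))$ respectively. Then $A$ and $B$ do not interact if and only if $D_g\log J_f=0$ almost surely for all $f\in\Gamma_A$ and $g\in\Gamma_B$.
\end{lemma}

\begin{proof}
The condition says that $J_f$ is measurable for $\cG=\cF(U\setminus B)$. Since shifts commute, each of them maps each of the three $\sigma$-fields onto itself.

If $A$ and $B$ do not interact under $P$, the same is therefore true under $J_fP$. These two laws agree on $\cF(U\setminus A)$, so the formula in Lemma \ref{lem:two} reduces to $J_f=r_{\cG}$.

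Conversely, let $\phi$ be bounded and $\cF(U\setminus A)$-measurable, and put $\bar\phi=\bbE[\phi\mid\cG]$. For $f\in\Gamma_A$, write $\phi_f=\phi(X+f)$, and similarly for other variables. Then $\phi_f=\phi$. For bounded $\cG$-measurable $\psi$,
\[
\bbE[\bar\phi_f\psi_fJ_f]=\bbE[\bar\phi\psi]=\bbE[\phi\psi]=\bbE[\phi\,\psi_fJ_f]=\bbE[\bar\phi\,\psi_fJ_f].
\]
Hence $\bar\phi_f=\bar\phi$. So $\bar\phi$ is invariant under both groups, and is measurable for $\cF(U\setminus(A\cup B))$. This is \eqref{eq:ni}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take $\Gamma_A=\cH_A$ and $\Gamma_B=\cH_B$. A smooth cutoff shows that $\cH_A+\cH_B=\cH_{A\cup B}$, so (G2) gives the hypothesis of Lemma \ref{lem:shift}. By (G1), $\log J_f=D_fL-Z(f)-\frac12\|f\|^2$, and so $D_g\log J_f=-\Theta(f,g)$. This proves the characterization.

Now let $A,B$ be closed with $(A\times B)\cap\Omega_X=\varnothing$. By compactness and Lemma \ref{lem:mono}, there is an $r>0$ such that the closed $r$-balls about $u\in A$ and $v\in B$ never interact. A smooth partition of unity writes any $f\in\cH_A$ and $g\in\cH_B$ as finite sums of elements of $\cH$ supported in such balls. On each pair of summands, $\Theta$ vanishes almost surely. Regarded as a function of the path, $\Theta$ satisfies
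\[
\Theta(f+f',g)(x)=\Theta(f,g)(x+f')+\Theta(f',g)(x),
\]
and likewise in $g$. Since shifts preserve null sets, $\Theta(f,g)=0$ almost surely. So $A$ and $B$ do not interact.
\end{proof}

\subsection{The Topological Obstruction}

\begin{proof}[Proof of Theorem \ref{thm:wz}]
\emph{Construction.} Let $U=\bbS^2$, with Laplacian $\Delta$. On $H^4(U,\bbR^3)$ put $\mathcal E(f,g)=\int\Delta^2f\cdot\Delta^2g$. Let $\Phi$ be the centred Gaussian field whose Hilbert space consists of the functions in $H^4$ with integral zero, with inner product $\mathcal E$. Its paths lie in $H^s$ for all $s<3$, hence in $C^1$. Let $Q$ be the law of $X=\vartheta+\Phi \bmod\bbZ^3$, where $\vartheta$ is independent of $\Phi$ and uniform on $\bbT^3$.

Every $x\in C^1(U,\bbT^3)$ has a lift $\Psi:U\to\bbR^3$, unique up to a constant in $\bbZ^3$. For real $C^1$ functions define $\vol(a,b,c)=\int a\,db\wedge dc$. By Stokes' theorem, this trilinear form is alternating and vanishes if one argument is constant. So the following are well-defined functions of $x$:
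\[
V(x)=\vol(\Psi^1,\Psi^2,\Psi^3),\qquad L(x)=V(x)-\int|\nabla\Psi|^4 .
\]
By the inequalities of H\"older and Poincar\'e, $|V|\le C\|\nabla\Psi\|_{L^4}^3$. Hence $L$ is bounded above, and we let $P$ be proportional to $e^LQ$.

\emph{Proof of (a).} Replace $\vartheta$ by a standard Gaussian vector. Then $\tilde\Psi=\vartheta+\Phi$ is Gaussian with Hilbert space $H^4$, and $\tilde\Psi\bmod\bbZ^3$ has a law equivalent to $Q$. This gives full support and positive densities. The inner product of $\tilde\Psi$ is $\mathcal E$ plus a form of finite rank. As in the proof of Corollary \ref{cor:examples}(b), $\bE_1$ lies in a Schatten class and $\bE_9$ has finite rank. So $\tilde\Psi$ is positive. Independence of $\tilde\Psi_A$ and $\tilde\Psi_B$ is preserved by reduction modulo $\bbZ^3$, which proves (a).

\emph{Proof of (b).} By Lemma \ref{lem:mono}, it suffices to treat disjoint compact subsurfaces $A,B$ with smooth boundary. The complements of $A$, $B$ and $A\cup B$ then have finitely many components, with disjoint closures. Let
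\[
\Gamma_A=\{f\in H^4(U,\bbR^3):f(u)\in\bbZ^3\text{ for all }u\notin A\},
\]
and define $\Gamma_B$ and $\Gamma_{A\cup B}$ likewise.

Events in $\cF(U\setminus A)$ are invariant under $\Gamma_A$. Conversely, by (G2) an invariant event depends only on the restriction of $\tilde\Psi$ to $U\setminus A$. It is also almost surely invariant under the countable group of locally constant $\bbZ^3$-valued functions on $U\setminus A$, since each of these extends to an element of $\Gamma_A$. So, up to a null set, it depends only on that restriction modulo $\bbZ^3$. The same argument applies to $B$ and $A\cup B$.

Next, $\Gamma_{A\cup B}=\Gamma_A+\Gamma_B$. Indeed, any $f\in\Gamma_{A\cup B}$ is locally constant on $(U\setminus A)\cap(U\setminus B)$. Since $H^1(\bbS^2;\bbZ)=0$, the Mayer--Vietoris sequence gives $f=k+k'$ on this set, where $k$ and $k'$ are locally constant $\bbZ^3$-valued functions on $U\setminus A$ and $U\setminus B$ respectively. The function $f_A$ that equals $k$ on $U\setminus A$ and $f-k'$ on $U\setminus B$ belongs to $\Gamma_A$, and $f-f_A\in\Gamma_B$.

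For $f\in\Gamma_A$ and $g\in\Gamma_B$, the differentials $df$ and $dg$ have disjoint supports. Hence $\mathcal E(f,g)=0$ and $D_fD_g\int|\nabla\Psi|^4=0$. Because $\vol$ is alternating, each term of $D_fD_gV$ has the form $\pm\int a\,df^i\wedge dg^j$, which is zero. By (G1) and the translation invariance of the law of $\vartheta$, the quantity $D_g\log J_f$ equals $-\mathcal E(f,g)$ under $Q$ and $D_fD_gL-\mathcal E(f,g)$ under $P$. Both vanish, so Lemma \ref{lem:shift} proves (b).

\emph{Proof of (c).} By radial projection, identify $U$ with the boundary of the tetrahedron with vertices $0,e_1,e_2,e_3$, numbered from $0$ to $3$. Take a smooth partition of unity $\chi_0,\dots,\chi_3$ such that $\supp\chi_i$ misses the closed face opposite vertex $i$. The open sets $G_i=U\setminus\supp\chi_i$ cover $U$. The map $(\chi_1,\chi_2,\chi_3)$ sends each face into itself, so it has degree one. Hence $\vol(\chi_1,\chi_2,\chi_3)=\pm1/6$, the signed volume of the tetrahedron.

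Suppose that $dP/dQ$ factorizes over $G_0,\dots,G_3$. The quartic term of $L$ splits over this cover by a partition of unity, so $V=\sum_iF_i(X_{G_i})$ almost surely. Since shifts preserve null sets, there is a path $x$ such that this identity holds at all of the countably many paths $x+\sum_i\chi_iv_i$ with $v_i\in\bbZ^3$. The restriction of such a path to $G_i$ does not depend on $v_i$. It is also unchanged when the same integer vector is added to every $v_j$. Taking $(v_0,v_1,v_2,v_3)=(0,a,a+b,a+b+c)$, we obtain functions $\phi_i$ with
\begin{equation}\label{eq:cocycle}
V\Big(x+\sum_i\chi_iv_i\Big)=\phi_0(b,c)+\phi_1(a+b,c)+\phi_2(a,b+c)+\phi_3(a,b)
\end{equation}
for all $a,b,c\in\bbZ^3$. The left side equals $\pm\frac16\det(a,b,c)$ plus a polynomial of degree at most two.

Apply to both sides the linear functional
\[
F\mapsto\sum_{\sigma}\sgn(\sigma)\sum_{t\in\{0,1\}^3}(-1)^{3-t_1-t_2-t_3}\,F\big(t_1e_{\sigma(1)},\,t_2e_{\sigma(2)},\,t_3e_{\sigma(3)}\big),
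\]
where $\sigma$ runs over the permutations of $\{1,2,3\}$. The inner sum annihilates every function that does not depend on one of $a,b,c$. So it annihilates $\phi_0$, $\phi_3$ and all polynomials of degree at most two. For $\phi_1$ the inner sum is symmetric in $\sigma(1),\sigma(2)$, and for $\phi_2$ it is symmetric in $\sigma(2),\sigma(3)$. These contributions vanish after the outer sum. Thus the right side of \eqref{eq:cocycle} is mapped to $0$ and the left side to $\pm1$, a contradiction.
\end{proof}

\subsection{Graph Recovery}

\begin{proof}[Proof of Theorem \ref{thm:recovery}]
By Lemma \ref{lem:mono}, $\gamma_P(z,r)$ does not decrease when the ball of radius $r$ about $z$ is replaced by a ball containing it. Conditional independence is preserved under limits in total variation (Lauritzen, 2024), so $\gamma_P(z,r)>0$ for all $z\in\Omega_X$ and $r>0$.

Fix $r>0$ and cover $\Omega_X$ by finitely many balls of radius $r/2$ with centres $z_i\in\Omega_X$. Then $\gamma_P(z,r)\ge\min_i\gamma_P(z_i,r/2)>0$ for all $z\in\Omega_X$. So $h(t)\le r$ for small $t$, which shows that $h(t)\to0$.

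Put $d(z)=\dist(z,\Omega_X)$, and note that $\gamma_P-\rho\le\gamma_{\hat P}\le\gamma_P+\rho$. If $r<d(z)$, the global Markov property gives $P\in\mathcal M(z,r)$, so $\gamma_{\hat P}(z,r)\le\rho$. If $r>d(z)+h(2\rho)$, the ball of radius $r$ about $z$ contains a ball of radius greater than $h(2\rho)$ about a point of $\Omega_X$. Then $\gamma_P(z,r)>2\rho$, so $\gamma_{\hat P}(z,r)>\rho$. Hence
\[
d\le\hat d\le d+h(2\rho).
\]
By the choice of $\hat\Omega$, we get $\sup_z|\dist(z,\hat\Omega)-d(z)|\le2h(2\rho)$. This supremum is the Hausdorff distance between $\hat\Omega$ and $\Omega_X$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andersson, S. A. and Perlman, M. D. (1993). Lattice models for conditional independence in a multivariate normal distribution. \emph{Ann. Statist.} 21, 1318--1358.

Averintsev, M. B. (1972). Description of Markovian random fields by Gibbsian conditional probabilities. \emph{Theory Probab. Appl.} 17, 20--33.

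Baradat, A. and L\'eonard, C. (2020). Minimizing relative entropy of path measures under marginal constraints. arXiv:2001.10920.

Beals, R. (1977). Characterization of pseudodifferential operators and applications. \emph{Duke Math. J.} 44, 45--57.

Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Stat. Soc. B} 36, 192--236.

Bogachev, V. I. (1998). \emph{Gaussian Measures}. American Mathematical Society.

Brand\~ao, F. G. S. L. and Kastoryano, M. J. (2019). Finite correlation length implies efficient preparation of quantum thermal states. \emph{Comm. Math. Phys.} 365, 1--16.

Chandgotia, N. and Meyerovitch, T. (2016). Markov random fields, Markov cocycles and the 3-colored chessboard. \emph{Israel J. Math.} 215, 909--964.

Doplicher, S. and Longo, R. (1984). Standard and split inclusions of von Neumann algebras. \emph{Invent. Math.} 75, 493--536.

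Grimmett, G. R. (1973). A theorem about random fields. \emph{Bull. London Math. Soc.} 5, 81--84.

Hammersley, J. M. and Clifford, P. (1971). Markov fields on finite graphs and lattices. Unpublished manuscript.

K\"unsch, H. (1979). Gaussian Markov random fields. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 26, 53--73.

Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.

Lauritzen, S. L. (2024). Total variation convergence preserves conditional independence. \emph{Statist. Probab. Lett.} 214.

L\'eonard, C., R{\oe}lly, S. and Zambrini, J.-C. (2014). Reciprocal processes. A measure-theoretical point of view. \emph{Probab. Surv.} 11, 237--269.

Montague, D. and Rajaratnam, B. (2018). Graphical Markov models for infinitely many variables. \emph{Trans. Amer. Math. Soc.} 370, 7557--7603.

Moussouris, J. (1974). Gibbs and Markov random systems with constraints. \emph{J. Stat. Phys.} 10, 11--33.

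Naepels, U. and Panaretos, V. M. (2026). Inference for functional data under Markov constraints. arXiv:2604.18229.

Nelson, E. (1973). Probability theory and Euclidean field theory. In \emph{Constructive Quantum Field Theory}, Lecture Notes in Physics 25, 94--124. Springer.

Pitt, L. D. (1971). A Markov property for Gaussian processes with a multidimensional parameter. \emph{Arch. Rational Mech. Anal.} 43, 367--391.

Ripley, B. D. and Kelly, F. P. (1977). Markov point processes. \emph{J. London Math. Soc.} 15, 188--192.

Rosenblatt, M. (1952). Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23, 470--472.

Rozanov, Yu. A. (1982). \emph{Markov Random Fields}. Springer.

R\"uschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. \emph{J. Statist. Plann. Inference} 139, 3921--3927.

Takens, F. (1979). A global version of the inverse problem of the calculus of variations. \emph{J. Differential Geom.} 14, 543--562.

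Vecchia, A. V. (1988). Estimation and model identification for continuous spatial processes. \emph{J. R. Stat. Soc. B} 50, 297--312.

Waghmare, K. G. and Panaretos, V. M. (2025). Continuously indexed graphical models. \emph{J. R. Stat. Soc. B} 87. arXiv:2302.02482.

Witten, E. (1984). Non-abelian bosonization in two dimensions. \emph{Comm. Math. Phys.} 92, 455--472.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 768--774.

\endgroup
\end{document}
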